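# The super Ornstein–Uhlenbeck process interacting with its center of mass: exact rate under attraction and Gill's conjecture under repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gill proved that a supercritical superprocess attracted to its center of mass converges, after normalization, to a Gaussian law. He left the repulsive case as a conjecture. Under attraction we find the exact almost sure exponential rate of convergence, for all parameters and in every dimension. Under repulsion we prove the conjectured local extinction, including at the critical value, and an almost sure form of the conjectured law of large numbers. We identify the limit and show that local extinction has positive probability on survival however weak the repulsion is.

## 1. Introduction

### 1.1 The model

Fix $d\ge1$, $\beta>0$ and $\gamma\neq0$. Let $A=\frac12\Delta-\gamma x\cdot\nabla$, with semigroup $P_t$. Under $\mathbb P_\mu$, let $X$ be the superprocess with motion $A$, growth rate $\beta$ and branching variance $1$. The initial measure $\mu\ne0$ is finite and compactly supported; Remark 4 removes the support assumption.

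Let $S$ be the survival event. While $X_t\ne0$, put $\tilde X_t=X_t/X_t(1)$ and $\bar Z_t=\tilde X_t(x)$. Write $\tau_z$ for translation of measures by $z$.

In Gill's interacting process $X'$, particles follow $dY_t=dB_t+\gamma(\bar Y_t-Y_t)\,dt$, where $\bar Y_t$ is the center of mass of $X'_t$. By [G, Theorem 1.4 and Remark 3.2],
$$X'_t=\tau_{b_t}X_t,\qquad \bar Y_t=\bar Z_t+b_t,\qquad b_t=\gamma\int_0^t\bar Z_s\,ds. \tag{1}$$
Put $\tilde X'_t=X'_t/X'_t(1)$. As in [G], let $\mathsf d(\nu,\nu')$ be the supremum of $|\nu(\phi)-\nu'(\phi)|$ over $1$-Lipschitz $\phi$ with $|\phi|\le1$. For $\gamma>0$, let $\Pi_z$ be the Gaussian law with mean $z$ and covariance $I/(2\gamma)$.

### 1.2 Previous results

**Attraction ($\gamma>0$).** The main theorem of [G] (Theorems 1.7 and 1.10) says that, a.s. on $S$, $\bar Y_t\to\bar Y_\infty$ and $\mathsf d(\tilde X'_t,\Pi_{\bar Y_\infty})\to0$. It gives no rate. For the non-interacting process and a fixed test function, central limit theorems are due to Miłoś [M] and Ren, Song and Zhang [RSZ]. See [HY] for laws of the iterated logarithm for non-interacting branching processes.

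**Repulsion ($a=-\gamma>0$).** The non-interacting process $X$ dies out locally if $a\ge\beta/d$ (Pinsky [Pi]). This means that every bounded set is eventually empty. If $a<\beta/d$, then $e^{-(\beta-ad)t}X_t$ converges to a random multiple of Lebesgue measure, in probability by [EW] and almost surely by [EKW]. These results do not transfer to $X'$, because $b_t$ is random and diverges exponentially.

Gill proved that $\bar Y_t$ converges on $S$ if $a<\beta/2$. He conjectured [G, Conjecture 4.10]:

* if $a<\beta/d$, then for some $\alpha\in[\beta-ad,\beta)$ the measures $e^{-\alpha t}X'_t$ converge vaguely, in probability, to a random measure depending on $\bar Y_\infty$;
* if $a\ge\beta/d$, then $X'$ dies out locally.

To my knowledge this has remained open. Related results and conjectures for a dyadic particle system, which is not treated here, are in [E, EZ].

### 1.3 New results

**Theorem 1 (attraction).** Let $\gamma>0$ and $\kappa_0=\beta/\max(2,d-2)$. Almost surely on $S$,
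$$\lim_{t\to\infty}\frac1t\log\mathsf d(\tilde X'_t,\Pi_{\bar Y_\infty})=-\min(2\gamma,\kappa_0),\qquad 
\lim_{t\to\infty}\frac1t\log\mathsf d(\tilde X_t,\Pi_0)=-\min(\gamma,\kappa_0).$$
Both statements also hold for the $1$-Wasserstein distance.

Thus attraction to the center of mass gives a strictly better exponent than attraction to the origin exactly when $\gamma<\kappa_0$.

For $\gamma=-a<0$, put $\lambda=\beta-ad$, and let $\rho_t$ be the image of $e^{-\beta t}X_t$ under $x\mapsto e^{-at}x$.

**Theorem 2 (repulsion).** Let $\gamma=-a<0$. Almost surely on $S$, $\rho_t$ converges weakly to a measure $\rho$ with mass $W>0$, compact support $\Lambda$ and center of mass $L$. The following hold a.s. on $S$.

**(a) Shape.** $e^{-at}\operatorname{supp}X'_t\to\Lambda-L$ in the Hausdorff metric. In particular,
$$e^{-at}\operatorname{dist}(0,\operatorname{supp}X'_t)\to\operatorname{dist}(L,\Lambda).$$

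**(b) Strong repulsion.** If $a\ge\beta/d$, then $L\notin\Lambda$. So $X'$ dies out locally, and it vacates a ball about the origin whose radius is of order $e^{at}$.

**(c) Weak repulsion.** If $a<\beta/d$, then $\rho$ has a continuous density $f$, and for all $\phi\in C_c(\mathbb R^d)$,
$$\sup_{y\in\mathbb R^d}\Big|e^{-\lambda t}\!\int\phi(x-y)X'_t(dx)-f(L+e^{-at}y)\int\phi\,dx\Big|\to0. \tag{2}$$
In particular $e^{-\lambda t}X'_t\to f(L)\,\mathrm{Leb}$ vaguely. Moreover, either $f(L)>0$ or $L\notin\Lambda$. Each alternative has positive probability given $S$.

**(d) Center of mass.** $\bar Y_t$ converges if and only if $a<\beta/2$. If $a\ge\beta/2$, put $g(t)=\int_0^te^{(2a-\beta)s}ds$. For each fixed unit vector $v$,
$$\limsup_{t\to\infty}\frac{v\cdot\bar Y_t}{\sqrt{2g(t)\log\log g(t)}}=\frac{\sigma_v}{\sqrt W}>0,$$
where $\sigma_v^2$ is the variance of $v\cdot x$ under $\rho/W$.

Parts (b) and (c) prove the extinction and the convergence conjectured by Gill, with $\alpha=\beta-ad$ and with almost sure convergence. By (a) and (c), the limit vanishes exactly when $X'$ dies out locally. One phrase of the conjecture needs correcting: for $d=1$ and $\beta/2\le a<\beta$, the limit measure exists but $\bar Y_\infty$ does not.

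**Sources of the methods.** Lemma 3 develops the translation and absolute continuity argument of [G, Theorem 1.11(b)], for which Gill credits Perkins's help. The additional idea is to translate one part of the population relative to the other. I also adapt Fourier smoothing for transport distances [BL], Dudley's covering lower bound [D], Iscoe's barrier method [I], and the Brezis–Oswald uniqueness argument [BO]. Uniform convergence of density martingales is a familiar tool for random fractals [PR, SS].

## 2. Preliminaries and a splitting lemma

We use the following standard facts; see [P, Section II.5] for (F1)–(F3). Put $T_t=e^{\beta t}P_t$.

**(F1)** $X$ is a weakly continuous Markov process. For bounded measurable $\phi\ge0$, we have $\mathbb E_\nu X_t(\phi)=\nu(T_t\phi)$ and $\mathbb E_\nu e^{-X_t(\phi)}=e^{-\nu(V_t\phi)}$, where
$$V_t\phi=T_t\phi-\tfrac12\int_0^tT_s\big((V_{t-s}\phi)^2\big)ds.$$
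Hence a sum of independent copies started from measures $\nu_i$ has law $\mathbb P_{\sum\nu_i}$. Since the drift is linear, $(\tau^zX)_t:=\tau_{e^{-\gamma t}z}X_t$ has law $\mathbb P_{\tau_z\nu}$ under $\mathbb P_\nu$.

**(F2)** There is a martingale measure $M$, for which $\iint\psi\,dM$ has bracket $\int X_s(\psi_s^2)ds$, such that for $t\le T$
$$X_t(\phi)=\mu(\phi)+\int_0^tX_s(A\phi+\beta\phi)ds+\int_0^t\!\!\int\phi\,dM,$$
$$e^{-\beta t}X_t(P_{T-t}\phi)=\mu(P_T\phi)+\int_0^t\!\!\int e^{-\beta s}P_{T-s}\phi\,dM .$$
By truncation, the first identity holds for $C^2$ functions with derivatives of polynomial growth, and the second for measurable functions of polynomial growth.

**(F3)** $\mathbb P_\nu(X_t=0)=\exp(-2\beta\nu(1)/(1-e^{-\beta t}))$, so $\mathbb P_\nu(S^c)=e^{-2\beta\nu(1)}$. Also $W_t:=e^{-\beta t}X_t(1)\to W$ a.s., and $S=\{W>0\}$ a.s. [G, Lemma 3.5].

**(F4)** For nonzero finite measures $\nu,\nu'$, the laws of $(X_t)_{t\ge1}$ under $\mathbb P_\nu$ and $\mathbb P_{\nu'}$ are equivalent. This is the Evans–Perkins theorem ([EP]; [P, Theorem III.2.2]). It applies because all $\nu P_t$, $t>0$, are equivalent to Lebesgue measure. The case $\beta>0$ follows from the critical case by Dawson's Girsanov theorem [P, Theorem IV.1.6] on $[0,1]$ and the Markov property.

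By (1), (F2) and Itô's formula, before extinction $d\bar Y_t=X_t(1)^{-1}\int(x-\bar Z_t)\,M(dt,dx)$. So for a unit vector $v$ there is a Brownian motion $B$, possibly on an enlarged space, with
$$v\cdot\bar Y_t=v\cdot\bar Y_0+B\Big(\int_0^t\frac{\operatorname{Var}_{\tilde X_s}(v\cdot x)}{X_s(1)}\,ds\Big). \tag{3}$$

Call a Borel set $E$ of measure-valued paths *invariant* if $X\in E\iff X_{s+\cdot}\in E$ for every $s\ge0$. Let $X^1,X^2$ be independent with law $\mathbb P_\mu$. Superscripts $1,2$ will label the objects attached to them.

**Lemma 3 (splitting).** Let $E\subset S$ be invariant. Then $\mathbb P_\mu(E)=0$ if and only if, a.s. on $S^1\cap S^2$, the set $\{z\in\mathbb R^d:X^1+\tau^zX^2\in E\}$ is Lebesgue-null.

*Proof.* Consider the event that two paths both survive and their sum lies in $E$. It depends only on the paths after time $1$. By (F4), if it is null under $\mathbb P_{\nu_1}\otimes\mathbb P_{\nu_2}$ for one pair of nonzero finite measures, then it is null for all pairs. Call this property (N). Since $\tau^zX^2$ has law $\mathbb P_{\tau_z\mu}$, Fubini's theorem shows that (N) is equivalent to the condition in the lemma.

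If $\mathbb P_\mu(E)=0$, then (N) holds: take $\nu_1=\nu_2=\mu/2$.

Conversely, assume (N), and split any $\nu\neq0$ into two halves. Up to a null set, $E$ requires one half to die out, so $\mathbb P_\nu(E)\le2e^{-\beta\nu(1)}$. Also $\mathbb P_0(E)=0$. By invariance and (F3),
$$\mathbb P_\mu(E)=\mathbb E_\mu\mathbb P_{X_t}(E)\le2\,\mathbb E_\mu\big[e^{-\beta X_t(1)};X_t\ne0\big]\to0.\qquad\square$$

In applications of the lemma we write $\vartheta=W^1/(W^1+W^2)\in(0,1)$.

**Remark 4.** The path before time $1$ affects $(X'_t)_{t\ge1}$ only through a fixed translation, and such a translation changes none of our conclusions. By (F4), both theorems therefore hold for every nonzero finite $\mu$ for which the integral in (1) is defined.

## 3. Proof of Theorem 1

Let $\gamma>0$ and $\kappa=\min(2\gamma,\kappa_0)$. Write $y_t\preceq e^{-ct}$ if $\limsup t^{-1}\log|y_t|\le-c$, and $y_t\succeq e^{-ct}$ if $\liminf t^{-1}\log|y_t|\ge-c$. Constants in pathwise estimates may be random.

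### 3.1 Tails and moments

A Gaussian integration gives $P_te^{\gamma|\cdot|^2}=e^{\gamma dt}e^{\gamma|\cdot|^2}$. Hence $e^{-(\beta+\gamma d)t}X_t(e^{\gamma|\cdot|^2})$ is a nonnegative martingale. It is a.s. bounded over rational $t$, and then over all $t$ by lower semicontinuity. Consequently, for every $k$,
$$X_t\big((1+|x|^k)\mathbf 1_{|x|>t}\big)=O(e^{-\gamma t^2/2})\quad\text{a.s.} \tag{4}$$
Let $z_t$ be bounded, and let $h$ be locally Lipschitz with $|h|+|\nabla h|\le1+|x|^k$. Cut $h$ off between the radii $t$ and $t+1$. On $S$ this gives, uniformly in $h$,
$$|\tilde X_t(h)-\Pi_{z_t}(h)|\le Ct^k\,\mathsf d(\tilde X_t,\Pi_{z_t})+O(e^{-\gamma t^2/2}). \tag{5}$$
The case $k=1$ reduces the Wasserstein statements to those for $\mathsf d$.

Put $m(k,p)=\sup_t\|e^{-\beta t}X_t(1+|x|^k)\|_p$. We have $P_r(1+|x|^k)\le C_k(1+|x|^k)$, so $m(k,1)<\infty$. By (F2) and the Burkholder–Davis–Gundy (BDG) and Minkowski inequalities, $m(k,2p)\le C+C\,m(2k,p)^{1/2}$. So all $m(k,p)$ are finite. The same inequalities show that if $|\psi_s(x)|\le\ell_s(1+|x|^2)$ with $\ell_s$ deterministic, then for $p\ge2$
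$$\Big\|\int_{t_0}^t\!\int e^{-\beta s}\psi_s\,dM\Big\|_p^2\le C_p\int_{t_0}^te^{-\beta s}\ell_s^2\,ds. \tag{6}$$

Let $N_t=e^{-\beta t}X_t(x)$. Then $e^{\gamma t}N_t=\mu(x)+\int_0^t\!\int e^{(\gamma-\beta)s}x\,dM$. By (6), Doob's inequality and Borel–Cantelli,
$$N_t\preceq e^{-\min(\gamma,\beta/2)t},\qquad\text{so}\qquad\bar Z_t\preceq e^{-\min(\gamma,\beta/2)t}\ \text{ on }S. \tag{7}$$

### 3.2 Upper bound

Define the signed measure $R_t=e^{-\beta t}X_t-(W_t+2\gamma N_t\cdot x)\Pi_0$. Its total variation is a.s. bounded in $t$. Its Fourier transform is $\hat R_t(\xi)=e^{-\beta t}X_t(q_\xi)$, where
$$q_\xi(x)=e^{i\xi\cdot x}-e^{-|\xi|^2/(4\gamma)}(1+i\xi\cdot x).$$
With $\varepsilon=e^{-\gamma r}$,
$$P_rq_\xi(x)=e^{-|\xi|^2/(4\gamma)}\Big[e^{i\varepsilon\xi\cdot x+\varepsilon^2|\xi|^2/(4\gamma)}-1-i\varepsilon\xi\cdot x\Big].$$
Use Taylor's formula in $\varepsilon$ for $r\ge1$, and the triangle inequality for $r\le1$. For some $c>0$ this gives
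$$|P_rq_\xi(x)|\le C(1+|x|^2)\,e^{-2\gamma r}e^{-c(r\wedge1)|\xi|^2}.$$
By (F2) and (6), for $t\in[n,n+1]$ and $n\ge1$,
$$\|\hat R_t(\xi)\|_p^2\le C_pB_n(\xi),\qquad B_n(\xi):=ne^{-\min(4\gamma,\beta)n}e^{-c|\xi|^2}+\frac{e^{-\beta n}}{1+|\xi|^2}. \tag{8}$$

We next make this uniform in $t$. Since $|q_\xi|+|Aq_\xi|\le C(1+|\xi|^2)(1+|x|)$, the first identity in (F2) gives
$$\|\hat R_t(\xi)-\hat R_s(\xi)\|_p\le C_p(1+|\xi|^2)|t-s|^{1/2},\qquad s,t\in[n,n+1].$$
For $|\xi|\le e^{\kappa n}$ we have $1+|\xi|^2\le Ce^{2\beta n}B_n(\xi)^{1/2}$, because $\kappa\le\beta/2$. Interpolating with (8), for any $\theta\in(0,1)$ the increment has $L^p$ norm at most $CB_n(\xi)^{1/2}e^{2\beta\theta n}|t-s|^{\theta/2}$. Kolmogorov's continuity estimate with $p>2/\theta$ yields
$$\mathbb E\sup_{t\in[n,n+1]}|\hat R_t(\xi)|^2\le C_\theta e^{4\beta\theta n}B_n(\xi).$$
Set
$$J_n=\int_{|\xi|\le e^{\kappa n}}\sup_{t\in[n,n+1]}\frac{|\hat R_t(\xi)|^2}{1+|\xi|^2}\,d\xi.$$
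Since $\beta\ge(2+(d-4)^+)\kappa$,
$$\mathbb EJ_n\le C_\theta ne^{4\beta\theta n}\big(e^{-\min(4\gamma,\beta)n}+e^{-\beta n+(d-4)^+\kappa n}\big)\le2C_\theta ne^{(4\beta\theta-2\kappa)n}.$$
As $\theta$ is arbitrary, Borel–Cantelli gives $J_n\preceq e^{-2\kappa n}$ a.s.

Let $\phi$ be $1$-Lipschitz with $|\phi|\le1$, and let $t\in[n,n+1]$. Cut $\phi$ off between the radii $n+1$ and $n+2$. This gives a $2$-Lipschitz function $\phi_n$ with $\|\phi_n\|_{H^1}\le Cn^{d/2}$.

Fix a Schwartz function $k$ of integral $1$ whose Fourier transform is supported in the unit ball, and put $k_n=e^{d\kappa n}k(e^{\kappa n}\cdot)$. Then $\|\phi_n-k_n*\phi_n\|_\infty\le Ce^{-\kappa n}$. By Fourier inversion and Cauchy–Schwarz, $|R_t(k_n*\phi_n)|\le Cn^{d/2}J_n^{1/2}$. Together with (4), this shows $\sup_\phi|R_t(\phi)|\preceq e^{-\kappa t}$.

For bounded $z$ we have $\|\Pi_z-(1+2\gamma z\cdot x)\Pi_0\|_{TV}\le C|z|^2$. Divide $R_t$ by $W_t$ and use (7) to obtain
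$$\mathsf d(\tilde X_t,\Pi_{\bar Z_t})\preceq e^{-\kappa t}\quad\text{on }S. \tag{9}$$
By (5), it follows that $\tilde X_t(h)\to\Pi_0(h)$ on $S$ for every polynomial $h$. The integrand in (3) is therefore $O(e^{-\beta s})$. The local Hölder continuity of $B$ then gives $\bar Y_\infty-\bar Y_t\preceq e^{-\beta t/2}$. By (1),
$$\mathsf d(\tilde X'_t,\Pi_{\bar Y_\infty})=\mathsf d(\tilde X_t,\Pi_{z_t}),\qquad z_t=\bar Z_t+\bar Y_\infty-\bar Y_t. \tag{10}$$
Since $\mathsf d(\Pi_z,\Pi_{z'})\le|z-z'|$, both upper bounds follow from (7), (9) and (10).

### 3.3 Lower bounds

Let $z_t$ be either $0$ or as in (10), and put $D_t=\mathsf d(\tilde X_t,\Pi_{z_t})$. In both cases $z_t\preceq e^{-\min(\gamma,\beta/2)t}$. Let $h_j$ be the Hermite polynomial of degree $j$ in $x_1$, normalized in $L^2(\Pi_0)$. Then $Ah_j=-j\gamma h_j$ and $\Pi_z(h_j)=c_jz_1^j$. The following three steps hold a.s. on $S$ and together complete the proof.

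**Step 1: $D_t\succeq e^{-\beta t/2}$.**

Choose four distinct indices $j$ with $j\min(\gamma,\beta/2)>\beta$. Let $G_t\in\mathbb R^4$ have coordinates $e^{-\beta t/2}X_t(h_j)$. By (F2), $G$ has drift $KG_t$ for a constant matrix $K$. Its bracket has density $\Sigma_t=(e^{-\beta t}X_t(h_ih_j))_{i,j}$, which tends to $WI_4$ on $S$.

Fix $\varepsilon>0$ and put $Q_t=|G_t|^2+e^{-4\varepsilon t}$. By Itô's formula, the drift of $Q_t^{-1/2}$ is at most
$$(\|K\|+2\varepsilon)Q_t^{-1/2}-\tfrac12\big(\operatorname{tr}\Sigma_t-3\|\Sigma_t\|\big)Q_t^{-3/2},$$
where the norms are operator norms. On $S$ we have $\operatorname{tr}\Sigma_t-3\|\Sigma_t\|\to W>0$, so this drift is bounded above in $t$.

Hence, on $S$, the drift of the nonnegative process $e^{-\varepsilon t}Q_t^{-1/2}$ has integrable positive part. Its continuous local martingale part is then bounded below, and so converges. It follows that $e^{-\varepsilon t}Q_t^{-1/2}$ is bounded, and $|G_t|\ge ce^{-\varepsilon t}$ for large $t$.

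As $\varepsilon$ is arbitrary, $\max_j|\tilde X_t(h_j)|\succeq e^{-\beta t/2}$. On the other hand $\Pi_{z_t}(h_j)\preceq e^{-\beta t}$. Now apply (5).

**Step 2: $D_t\succeq e^{-2\gamma t}$ if $\beta>4\gamma$, and $\mathsf d(\tilde X_t,\Pi_0)\succeq e^{-\gamma t}$ if $\beta>2\gamma$.**

For $j=1,2$, the martingale $e^{(j\gamma-\beta)t}X_t(h_j)$ is $L^2$-bounded when $\beta>2j\gamma$, by (6). So on $S$ the limits
$$U=\lim e^{\gamma t}\tilde X_t(x_1),\qquad \Gamma=\lim e^{2\gamma t}\Big(\operatorname{Var}_{\tilde X_t}(x_1)-\frac1{2\gamma}\Big)$$
exist when $\beta>2\gamma$ and $\beta>4\gamma$ respectively. The events $S\cap\{U=0\}$ and $S\cap\{\Gamma=0\}$ are invariant. For the path $X^1+\tau^zX^2$, the formulas for the mean and variance of a mixture give
$$U=\vartheta U^1+(1-\vartheta)(U^2+z_1),$$
$$\Gamma=\vartheta\Gamma^1+(1-\vartheta)\Gamma^2+\vartheta(1-\vartheta)(U^1-U^2-z_1)^2 .$$
Each expression vanishes only for a null set of $z$. By Lemma 3, $U\neq0$ and $\Gamma\ne0$ a.s. on $S$. Since $x_1$ has variance $1/(2\gamma)$ under every $\Pi_z$, and mean $0$ under $\Pi_0$, both claims follow from (5).

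**Step 3: $D_t\succeq e^{-\beta t/(d-2)}$ if $d\ge5$.**

Fix $b>\beta/(d-2)$ and $\eta>0$ with $(d+1)\eta<(d-2)b-\beta$. For $n\ge1$ put $\varepsilon=e^{-bn}$ and $\delta=\varepsilon e^{\eta n}$. Consider the times $s=n+(k-1)\varepsilon^2$, for integers $0\le k\le\varepsilon^{-2}$.

Fix such an $s$, and partition $\mathbb R^d$ into cubes $I$ of side $\varepsilon$ and center $x_I$. Given $X_s$, realize $X_{s+\cdot}$ as $\sum_IX^I$, where the $X^I$ are independent and start from $X_s|_I$.

Let $\mathcal C=\{x_I:X^I_{\varepsilon^2}\neq0\}$. By (F3), $|\mathcal C|$ is conditionally a sum of independent Bernoulli variables with total mean at most $CX_s(1)\varepsilon^{-2}$. Hence $\||\mathcal C|\|_p\le C_pe^{(\beta+2b)n}$ for every integer $p\ge1$, and
$$\mathbb P\big(|\mathcal C|>e^{(\beta+2b+\eta)n}\big)\le C_pe^{-p\eta n}.$$

Next put $\Psi_r=\sum_Ie^{-\beta r}\int|e^{\gamma r}x-x_I|^pX^I_r(dx)$. This is a submartingale, because $e^{\gamma r}$ times an Ornstein–Uhlenbeck path is a martingale. It is lower semicontinuous in $r$, and $\mathbb E\Psi_{2\varepsilon^2}\le C_p\varepsilon^pe^{\beta n}$. By Doob's inequality,
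$$\mathbb P\Big(\sup_{r\le2\varepsilon^2}\Psi_r>e^{-2\beta}\delta^p\Big)\le C_pe^{(\beta-p\eta)n}.$$
Off this event, for every $r\in[\varepsilon^2,2\varepsilon^2]$, the measure $X_{s+r}$ has mass at most $1$ at distance more than $\delta$ from $e^{-\gamma r}\mathcal C$.

For large $p$, both probabilities are summable over $k$ and $n$. So a.s., for large $n$ and all $t\in[n,n+1]$, there is a set $\mathcal C_t$ of at most $e^{(\beta+2b+\eta)n}$ points with $X_t(\operatorname{dist}(\cdot,\mathcal C_t)>\delta)\le1$.

Take $\phi=(2\delta-\operatorname{dist}(\cdot,\mathcal C_t))^+$. On $S$ we have $\tilde X_t(\phi)\ge(1-o(1))\delta$. By the choice of $\eta$,
$$\sup_z\Pi_z(\phi)\le C\delta^{d+1}e^{(\beta+2b+\eta)n}=o(\delta).$$
Hence $D_t\ge\delta/2\ge e^{-bt}/2$ for large $t$. Let $b\downarrow\beta/(d-2)$. $\square$

## 4. Proof of Theorem 2

Now $\gamma=-a<0$. Replacing $X$ by $\tau^zX$ translates every $\rho_t$ by $z$.

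Let $p_r$ be the centered Gaussian density with covariance $rI$, and put $r_t=e^{-2at}/(2a)$. Suppose $g_t$ are bounded functions with $g_s=p_{r_s-r_t}*g_t$ for $s<t$. Then (F2) says that
$$\rho_t(g_t)\ \text{ is a continuous martingale with bracket }\int_0^te^{-\beta s}\rho_s(g_s^2)\,ds. \tag{11}$$

### 4.1 The limit shape

**Lemma 5.** Let $H(z)=C_0z^{-2}e^{-3az^2/4}$ for $z>0$, with $C_0=C_0(a,\beta)$ large. If $v$ is a unit vector, $R>0$, and $\nu$ is supported in $\{v\cdot x\ge b+R\}$, then
$$\mathbb P_\nu\big(\rho_t(\{v\cdot x<b\})=0\text{ for all }t\big)\ge e^{-\nu(1)H(R)}.$$

*Proof.* By translation take $b=0$. With $c=3a/4$,
$$\frac{\frac12H''+azH'+\beta H}{H}=\frac3{z^2}+(3c-2a+\beta)-2c(a-c)z^2 .$$
The right side times $z^2e^{cz^2}$ is bounded above. So for large $C_0$ we have $\frac12H''+azH'+\beta H\le H^2/16$. Put $H=\infty$ on $(-\infty,0]$.

For $K\ge4\beta$, choose $\Phi$ smooth, concave and nondecreasing, equal to the identity on $[0,K]$ and constant on $[2K,\infty]$. Let $h(x)=\Phi(H(v\cdot x))$. Then $h\in C^2_b$, $Ah$ is bounded, and
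$$Ah+\beta h-\tfrac12h^2\le-\tfrac14K^2\,\mathbf 1_{\{v\cdot x\le0\}}.$$
To check this, consider three regions.

* Where $H\le K$, it follows from the inequality for $H$.
* Where $K\le H\le2K$, concavity gives $Ah\le H^2/16\le h^2/4$, and also $\beta h\le h^2/4$.
* Elsewhere $Ah=0$ and $h\ge K$.

By Itô's formula, $\exp\big(-X_t(h)-\frac14K^2\int_0^tX_s(\{v\cdot x\le0\})ds\big)$ is a bounded submartingale. Let $t\to\infty$ and then $K\to\infty$. With probability at least $e^{-\nu(1)H(R)}$, we obtain $X_s(\{v\cdot x\le0\})=0$ for a.e. $s$. By weak continuity the open half-space is then never charged. $\square$

Suppose $\nu$ is supported in a cube $I$, and let $I^R$ be the closed cube obtained by moving each face outward by $R$. Lemma 5 gives
$$\mathbb P_\nu\big(\operatorname{supp}\rho_t\not\subset I^R\text{ for some }t\big)\le2d\,\nu(1)H(R). \tag{12}$$
So a.s. all $\rho_t$ are supported in one bounded set.

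For $\phi\in C_c^\infty$, the martingale $\rho_t(p_{r_t}*\phi)$ is $L^1$-bounded, and $p_{r_t}*\phi\to\phi$ uniformly. Using a countable dense family of $\phi$, we conclude that $\rho_t\to\rho$ weakly a.s., with $\rho(1)=W$. A time shift by $s$ dilates $\rho$ by $e^{as}$ and multiplies its mass by $e^{\beta s}$.

Let $\Lambda^*=\bigcap_T\overline{\bigcup_{t\ge T}\operatorname{supp}\rho_t}$, which contains $\Lambda$. Put $\Delta^*=\sup_{x\in\Lambda^*}\operatorname{dist}(x,\Lambda)$, with $\Delta^*=0$ on $S^c$. We show that $\Delta^*=0$ a.s.

Split a compactly supported $\nu$ among cubes $I$ of side $R$, and run the pieces independently. By (12), with probability at least $1-2d\,\nu(1)H(R)$, every rescaled piece stays in its cube $I^R$. A piece that dies contributes nothing to $\Lambda^*$. A piece that survives gives positive $\rho$-mass to $I^R$, by (F3). Thus $\mathbb P_\nu(\Delta^*>3\sqrt d\,R)\le2d\,\nu(1)H(R)$. The Markov property at time $s$ now gives
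$$\mathbb P_\mu(\Delta^*>3\sqrt d\,\varepsilon)\le2d\,\mu(1)e^{\beta s}H(\varepsilon e^{as})\to0\qquad(s\to\infty).$$

So $\Lambda^*=\Lambda$. By weak convergence, every neighborhood of a point of $\Lambda$ meets $\operatorname{supp}\rho_t$ for all large $t$. Hence $\operatorname{supp}\rho_t\to\Lambda$ in the Hausdorff metric on $S$.

On $S$ we also have $e^{-at}\bar Z_t\to L$. Therefore
$$c_t:=ae^{-at}\int_0^t\bar Z_s\,ds\to L .$$
By (1), $X'_t$ is the image of $e^{\beta t}\rho_t$ under $x\mapsto e^{at}(x-c_t)$. This proves (a).

### 4.2 The density and the local limit

Assume $\lambda>0$, and put $F_t=p_{r_t}*\rho_t$.

**Lemma 6.** Almost surely $F_t$ converges uniformly to a continuous density $f$ of $\rho$. Moreover $\mathbb E_\mu f(x)=(p_{r_0}*\mu)(x)>0$.

*Proof.* We have $p_r^2+r|\nabla p_r|^2\le Cr^{-d/2}p_r$. By (11), $F_t(x)$ and $\partial_iF_t(x)$ are martingales with
$$d\langle F(x)\rangle_t\le Ce^{-\lambda t}F_t(x)\,dt,\qquad d\langle\partial_iF(x)\rangle_t\le Ce^{(2a-\lambda)t}F_t(x)\,dt .$$
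For integers $k\ge2$, Itô's formula and localization give
$$\mathbb EF_t(x)^k\le F_0(x)^k+C_k\int_0^te^{-\lambda s}\,\mathbb EF_s(x)^{k-1}ds.$$
By induction, $\sup_{t,x}\mathbb EF_t(x)^k<\infty$.

For $t\in[n,n+1]$ put $G_t=F_t-F_n$. By BDG, uniformly in $x$,
$$\mathbb E\sup_{t\in[n,n+1]}\big(|G_t(x)|^p+e^{-anp}|\nabla G_t(x)|^p\big)\le C_pe^{-\lambda np/2}.$$
For $p>d$, Sobolev's inequality on cubes of side $e^{-an}$ gives
$$\sup_{|x|\le R}|G_t(x)|^p\le Ce^{adn}\int_{|x|\le R+\sqrt d}\big(|G_t|^p+e^{-anp}|\nabla G_t|^p\big)dx .$$
Hence
$$\mathbb E\sup_{t\in[n,n+1],\,|x|\le R}|F_t(x)-F_n(x)|^p\le C_{p,R}\,e^{-(\lambda p/2-ad)n}.$$
For large $p$ the $p$-th roots are summable. So $F_t$ converges locally uniformly to a continuous function $f$.

The supports of the $\rho_t$ lie in one bounded set, so $F_t\to0$ uniformly outside a larger ball. The convergence is thus uniform on $\mathbb R^d$. Since $\int\phi F_t\,dx=\rho_t(p_{r_t}*\phi)\to\rho(\phi)$, the limit $f$ is a density of $\rho$. The formula for the mean follows from $L^2$-boundedness. $\square$

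*Proof of (2).* Fix a path for which Lemma 6 holds and $c_t\to L$. Take any $t_n\to\infty$ and $y_n\in\mathbb R^d$. Passing to a subsequence, assume $f(L+e^{-at_n}y_n)\to\ell$. It suffices to show that $\nu_n:=e^{-\lambda t_n}\tau_{-y_n}X'_{t_n}$ converges vaguely to $\ell\,\mathrm{Leb}$.

We have $p_{r_0}(e^{at}x)=e^{-adt}p_{r_t}(x)$, and $f$ is uniformly continuous. So for every $w\in\mathbb R^d$,
$$(p_{r_0}*\nu_n)(w)=F_{t_n}\big(c_{t_n}+e^{-at_n}(y_n+w)\big)\to\ell .$$
Now $p_{r_0}(w-x)=p_{r_0}(w)e^{2aw\cdot x}e^{-a|x|^2}$. Hence the moment generating functions of the finite measures $e^{-a|x|^2}\nu_n(dx)$ converge everywhere to that of $\ell e^{-a|x|^2}dx$. By the continuity theorem these measures converge weakly; if $\ell=0$, their masses tend to $0$. This gives the vague convergence. $\square$

### 4.3 The dichotomy

If $\lambda\le0$, set $f\equiv0$ as a convention. In all cases let $\mathcal N=\{x\in\Lambda:f(x)=0\}$.

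**Lemma 7.** Almost surely $\mathrm{Leb}(\mathcal N)=0$.

*Proof.* Put $u(x)=-\log\mathbb P_{\delta_x}(0\notin\Lambda)$ and $w(x)=-\log\mathbb P_{\delta_x}(f(0)=0)$. We first show that, for compactly supported $\nu$,
$$\mathbb P_\nu(0\notin\Lambda)=e^{-\nu(u)},\qquad\mathbb P_\nu(f(0)=0)=e^{-\nu(w)}. \tag{13}$$

Consider the identity
$$-\log\mathbb E_\nu e^{-\zeta}=\int-\log\mathbb E_{\delta_x}e^{-\zeta}\,\nu(dx).$$
By (F1) it holds for $\zeta=\rho_t(\phi)$, with $\phi\ge0$ bounded and continuous. The integrand is then at most $\|\phi\|_\infty$, so it also holds for $\zeta=\rho(\phi)$. For $\zeta\ge0$ vanishing on $S^c$, the integrand is at most $2\beta$, so the identity passes to a.s. limits of such variables. Now (13) follows from
$$\infty\cdot\mathbf 1_{\{0\in\Lambda\}}=\lim_{\varepsilon\downarrow0}\lim_{K\to\infty}\rho\big(K(\varepsilon-|\cdot|)^+\big)$$
and, when $\lambda>0$,
$$\infty\cdot\mathbf 1_{\{f(0)>0\}}=\lim_{K\to\infty}\lim_{\varepsilon\downarrow0}\rho(Kp_\varepsilon).$$

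Both events in (13) are invariant. The Markov property therefore gives $V_tu=u$ and $V_tw=w$, that is,
$$u=T_tu-\tfrac12\int_0^tT_s(u^2)\,ds,\qquad w=T_tw-\tfrac12\int_0^tT_s(w^2)\,ds. \tag{14}$$
By Lemma 5 with $v=x/|x|$ and $b\downarrow0$,
$$0\le w(x)\le u(x)\le\min(2\beta,H(|x|))\le Ce^{-3a|x|^2/4}. \tag{15}$$

*Case $\lambda\le0$.* For integrable $\phi$ we have $\int T_t\phi\,dx=e^{\lambda t}\int\phi\,dx$. Integrating (14) gives $\lambda\int u=\frac12\int u^2$. Hence $u=0=w$ a.e.

*Case $\lambda>0$.* The semigroup $P_t$ is symmetric and strongly continuous on $L^2(e^{a|x|^2}dx)$. By (15), this space contains $u,w,u^2,w^2$. Pair the first equation in (14) with $w$, pair the second with $u$, and subtract. This gives
$$\int_0^t\langle T_s(u^2),w\rangle\,ds=\int_0^t\langle T_s(w^2),u\rangle\,ds.$$
Divide by $t$ and let $t\downarrow0$ to get $\int uw(u-w)e^{a|x|^2}dx=0$. By Lemma 6, $w>0$ everywhere. Since $u\ge w$, we get $u=w$ a.e.

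In both cases, (14) then gives $u=w$ everywhere, because $T_s$ has a density. Since $\{0\notin\Lambda\}\subset\{f(0)=0\}$, (13) shows that $\mathbb P_\nu(0\in\mathcal N)=0$. By translation, $\mathbb P_\mu(x\in\mathcal N)=0$ for every $x$. Apply Fubini's theorem. $\square$

The point $L$ and the set $\mathcal N$ both depend on the whole population, so Lemma 7 alone does not exclude $L\in\mathcal N$. We apply Lemma 3 to the invariant event $S\cap\{L\in\mathcal N\}$.

On $S^1\cap S^2$, the path $X^1+\tau^zX^2$ has limit measure $\rho^1+\tau_z\rho^2$. So for this path
$$\Lambda=\Lambda^1\cup(\Lambda^2+z),\qquad\mathcal N\subset\mathcal N^1\cup(\mathcal N^2+z),\qquad L=L_0+(1-\vartheta)z,$$
where $L_0=\vartheta L^1+(1-\vartheta)L^2$. If $L\in\mathcal N$, then
$$L_0+(1-\vartheta)z\in\mathcal N^1\quad\text{or}\quad L_0-\vartheta z\in\mathcal N^2 .$$
Since $0<\vartheta<1$, Lemma 7 shows that such $z$ form a null set. By Lemma 3, $L\notin\mathcal N$ a.s. on $S$. This proves (b) and the dichotomy in (c).

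It remains to show that both alternatives in (c) occur. The sets $\Lambda^1,\Lambda^2$ are compact, so the same formulas give $L\notin\Lambda$ for all large $|z|$. They also give $f(L)\ge f^1(L_0+(1-\vartheta)z)>0$ for $z$ in a nonempty open set. By Lemma 3, neither $S\cap\{L\notin\Lambda\}$ nor $S\cap\{f(L)>0\}$ is null. This completes (c).

### 4.4 The center of mass

By Section 4.1, on $S$ the integrand in (3) equals $e^{(2a-\beta)s}(\sigma_v^2/W+o(1))$.

The event $S\cap\{\sigma_v=0\}$ is invariant. For the path $X^1+\tau^zX^2$,
$$\sigma_v^2\ge\vartheta(1-\vartheta)\big(v\cdot(L^1-L^2-z)\big)^2,$$
which is positive for a.e. $z$. By Lemma 3, $\sigma_v>0$ a.s. on $S$.

If $a<\beta/2$, the clock in (3) converges, and hence so does $\bar Y_t$; this is Gill's result. If $a\ge\beta/2$, the clock is continuous and asymptotic to $g(t)\sigma_v^2/W\to\infty$. The law of the iterated logarithm for $B$ then gives (d). $\square$
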